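\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Ranking Tied Experiments under Sequential Sampling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{LL} show that large-budget and small-cost dominance of experiments both reduce to Kullback--Leibler (KL) dominance when no KL divergence is tied, and they leave ties open. We characterize large-budget dominance with no genericity condition. Experiment $F$ large-budget dominates $G$ if and only if it KL dominates $G$ or \emph{peak dominates} it: for every payoff function, the highest value that any prior assigns to one observation is at least as large under $F$. Peak dominance is equivalent to dominance at every budget, and to exact reproduction of $G$ from at most one expected observation of $F$ in each state. The characterization needs no second moments and allows conclusive signals. Small-cost dominance is strictly weaker. We identify the ties that can affect it and a first tie-breaker for them, and we prove that no countable list of indices breaks all of its ties.
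\end{abstract}

\section{Introduction}\label{sec:intro}

Which of two information sources is better for a decision maker who can buy many observations and stop whenever she likes? \citet{LL}, henceforth LL, formalize this question with two orders in the tradition of \citet{Blackwell}. Experiment $F$ \emph{large-budget dominates} $G$ if it is worth at least as much in all decision problems once the budget on the expected sample size passes a single threshold. It \emph{small-cost dominates} $G$ if, problem by problem, it is worth at least as much once observations are cheap enough.

Write $I_{ij}(E)$ for the KL divergence between states $i$ and $j$ under experiment $E$. LL prove that each order is equivalent to the inequalities $I_{ij}(F)>I_{ij}(G)$, provided that $I_{ij}(F)\ne I_{ij}(G)$ for all $i\ne j$. They show by example that weak inequalities do not suffice for large-budget dominance, and they pose the characterization with ties as an open question. A tie occurs, for instance, whenever two sources differ only in a measurement that is irrelevant to some pair of states.

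One might expect ties to be broken by finer statistics of the accumulated evidence, such as variances and overshoots. Our main result, Theorem~\ref{thm:ranking}, gives a different answer for large-budget dominance. Fix the payoffs, and call the largest value of a single observation over all priors the \emph{peak value} of the experiment. Then $F$ large-budget dominates $G$ if and only if either it has strictly larger KL divergences, or it has a weakly larger peak value for all payoffs. The second alternative is equivalent to dominance at \emph{every} budget. Thus one tie, for one ordered pair of states, makes the comparison at large budgets as demanding as the comparison at all budgets, however large the advantage of $F$ for the other pairs.

The theorem follows from a quantitative result. Let $B(n)$ be the smallest budget with which $F$ matches, in every decision problem, a budget of $n$ observations of $G$. Let $\rho$ be the largest ratio of a KL divergence of $G$ to that of $F$, and let $\gamma$ be the largest such ratio of peak values. Theorem~\ref{thm:matching} shows that $B(n)/n$ falls from $\gamma$ to $\rho$, and that
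\[
 B(n+s)\ge B(n)+\rho s .
\]
The excess of $B(n)$ over its first-order approximation $\rho n$ therefore never shrinks. With a tie, $\rho\ge1$, and a disadvantage at the first observation is never recovered.

Small-cost dominance behaves differently, so the equivalence of the two orders does not survive ties. Theorem~\ref{thm:small} shows that it is affected only by \emph{binding} ties, which are identified by the two arrays of KL divergences and require a directed cycle of ties. When no other divergence from the same state takes the tied value, a binding tie is broken by the cost of overshooting an evidence threshold. That cost may itself be tied. Theorem~\ref{thm:noindex} shows that such a remainder is unavoidable: even with two states, no countable list of numerical indices characterizes small-cost dominance, whether the indices are compared jointly or lexicographically.

\subsection{Related literature}

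The closest paper is LL. We use their model, and under their regularity assumption the sufficiency of KL dominance and the limit $B(n)/n\to\rho$ follow from their exact reproduction theorem. We adapt their construction to a wider class of experiments. Our contribution is the treatment of ties, for which LL give a three-state counterexample and upper bounds on the reproduction overhead. The fixed-sample counterparts of the two orders are studied by \citet{MS}, \citet{Azrieli}, and \citet{MPST}.

Higher-order theory in sequential analysis concerns particular testing problems. The first-order loss is due to \citet{Chernoff} and \citet{KS}. \citet{Lorden77} approximates the Bayes risk to within $o(c)$ by combining one-sided tests, and the expansion behind Theorem~\ref{thm:small} is a version of his result. Square-root corrections arise when several alternatives are equally hard to exclude \citep{Keener,DTV,LiuSong}. \citet{PengCheng} show that, with a menu of experiments, identical KL divergences are compatible with different orders of the excess sample size for identifying the state. These papers do not characterize dominance across decision problems.

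Peak values are related to the criterion of \citet{KimObara}, who compare the values of two experiments at a common prior. We instead maximize over the prior separately for each experiment. Our two-state criterion applies the embedding theorem of \citet{Rost}. Embeddings are used to study the Wald problem by \citet{MorrisStrack}, and \citet{YangYang} develop the general link between stochastic orders, couplings, and optimal stopping.

Section~\ref{sec:example} gives an example, and Section~\ref{sec:model} sets up the model. Section~\ref{sec:ranking} states the ranking theorem, which Section~\ref{sec:matching} derives from the properties of $B$. Section~\ref{sec:small} treats small costs, and Section~\ref{sec:conclusion} concludes.

\section{A Motivating Example}\label{sec:example}

There are two states, $0$ and $1$. As in LL, a label from the \emph{crowd pool} is correct with probability $3/4$, so both KL divergences equal $\frac12\log3$. We compare this pool with three rivals. Each rival returns an informative label with probability $\alpha$ and a blank otherwise, and $\alpha$ is set so that $I_{01}$ is tied with the crowd pool.

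The first two rivals employ experts, who are correct with probability $0.90$ and $0.89$, respectively. The third runs a screen that raises a flag with probability $1/2$ in state $0$ and $1/100$ in state $1$. Table~\ref{tab:example} reports the rankings that our results deliver.

\begin{table}[ht]
\centering
\caption{Does the crowd pool dominate its rival?}\label{tab:example}
\begin{tabular}{@{}lccccc@{}}
\toprule
Rival & $\alpha$ & $I_{01}$ & $I_{10}$ & Large budgets & Small costs\\
\midrule
Experts with accuracy $0.90$ & $5/16$ & $0.549$ & $0.549$ & yes & yes\\
Experts with accuracy $0.89$ & $0.337$ & $0.549$ & $0.549$ & no & no\\
Screen & $0.340$ & $0.549$ & $0.217$ & no & yes\\
\bottomrule
\end{tabular}
\end{table}

The crowd pool does not Blackwell dominate the first rival, but it can imitate that rival sequentially. Buying crowd labels until one state leads by two takes $16/5$ labels on average, and the leader is correct with probability $0.90$. Doing this with probability $5/16$ reproduces the rival's label from one crowd label in expectation.

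The imitation works because the expert's likelihood ratio, $9$, is a power of the crowd's likelihood ratio, $3$. For the other two rivals, any imitation must collect some evidence and then discard it. The tie leaves no slack in state $0$ to pay for this waste, and a large budget does not help. The last row shows that the two orders can disagree. In a fixed problem with cheap observations, the crowd pool's advantage in state $1$ eventually outweighs the waste in state $0$.

\section{Model}\label{sec:model}

\subsection{Environment}

Let $\Theta$ be a set of $K\ge2$ states, with $K$ finite. An experiment $E=(E_i)_{i\in\Theta}$ is a family of distributions on a standard Borel space. In state $i$, observations are independent draws from $E_i$, and we write $\Prob_i$ and $\E_i$ for probabilities and expectations. Let $L_i(t)$ be the likelihood of state $i$ after $t$ observations. The evidence for $i$ against $j$ is
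\[
 S_{ij}(t):=\log\bigl(L_i(t)/L_j(t)\bigr).
\]
In state $i$ it takes values in $(-\infty,\infty]$, and $I_{ij}(E):=\E_iS_{ij}(1)$. In particular, $I_{ii}(E)=0$. A superscript indicates the experiment when needed.

All experiments that are sampled satisfy the following assumption.

\begin{assumption}\label{ass}
For all $i\ne j$, we have $E_i\ne E_j$, and either $I_{ij}(E)<\infty$ or $E_i$ is not absolutely continuous with respect to $E_j$.
\end{assumption}

A divergence may thus be infinite if some signals rule out a state. Every experiment with finitely many signals and distinct distributions qualifies. We call $E$ \emph{regular} if it also meets the stronger conditions of LL: the distributions are mutually absolutely continuous and $\E_iS_{ij}(1)^2<\infty$ for all $i$ and $j$. Regularity is used only for the results on small costs.

A \emph{policy} $(T,Z)$ consists of a stopping time with finite mean in each state and a report $Z$ made at time $T$. Both may use randomization that is independent of the state and the observations. The policy \emph{generates} an experiment $H$ if $Z$ has distribution $H_i$ in each state $i$.

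\subsection{The two orders}

A decision problem $\D=(\mu,\A,u)$ has a prior $\mu$, finitely many actions, and payoffs $u(a,i)$. Put $\Prob^\mu:=\sum_i\mu_i\Prob_i$, with expectation $\E^\mu$. The values with a budget $n\ge0$ and with a cost $c>0$ per observation are
\[
 V_n(E;\D):=\sup_{(T,a):\,\E^\mu T\le n}\sum_i\mu_i\E_iu(a,i),
 \qquad
 W_c(E;\D):=\sup_{(T,a)}\sum_i\mu_i\E_i[u(a,i)-cT].
\]
Randomization makes $V_n$ concave in $n$, and
\begin{equation}\label{eq:duality}
 W_c(E;\D)=\sup_{n\ge0}\{V_n(E;\D)-cn\}.
\end{equation}

\begin{definition}
Experiment $F$ \emph{dominates $G$ at budget $n$} if $V_n(F;\D)\ge V_n(G;\D)$ for all $\D$. It \emph{large-budget dominates} $G$ if it dominates $G$ at all sufficiently large budgets. It \emph{small-cost dominates} $G$ if, for each $\D$, we have $W_c(F;\D)\ge W_c(G;\D)$ for all sufficiently small $c$.
\end{definition}

\subsection{Two static criteria}

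Payoffs $u$ define the \emph{value function} $U(p):=\max_a\sum_ip_iu(a,i)$ on beliefs $p\in\Delta(\Theta)$. For a continuous function $f$ on beliefs, let $P_Ef(p)$ be the expectation of $f$ at the posterior after one observation of $E$, starting from the prior $p$. The \emph{peak value} of $E$ is
\[
 \pi_E(f):=\sup_{p\in\Delta(\Theta)}\{P_Ef(p)-f(p)\}.
\]
Thus $\pi_E(U)$ is the most that a decision maker with payoffs $u$, whatever her prior, would pay for a single observation.

\begin{definition}
Experiment $F$ \emph{KL dominates} $G$ if $I_{ij}(F)>I_{ij}(G)$ for all $i\ne j$ with $I_{ij}(F)<\infty$. It \emph{peak dominates} $G$ if $\pi_F(U)\ge\pi_G(U)$ for every value function $U$.
\end{definition}

A \emph{tie} is an ordered pair $i\ne j$ with $I_{ij}(F)=I_{ij}(G)<\infty$.

\section{Ranking Experiments}\label{sec:ranking}

\subsection{The ranking theorem}

\begin{theorem}[Ranking with ties]\label{thm:ranking}
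For any experiments $F$ and $G$ satisfying Assumption~\ref{ass}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ large-budget dominates $G$;
\item $F$ dominates $G$ at some budget $n>0$;
\item $F$ KL dominates $G$, or $F$ peak dominates $G$.
\end{enumerate}
In particular, if there is at least one tie, $F$ large-budget dominates $G$ if and only if it peak dominates $G$.
\end{theorem}

Both criteria in (iii) involve a single observation and no stopping problem. For regular experiments, LL show that large-budget dominance coincides with their production dominance, so the theorem characterizes that order as well.

\subsection{Peak dominance and exact reproduction}

The next result is a Blackwell theorem for peak dominance.

\begin{proposition}[Peak dominance]\label{prop:peak}
The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ peak dominates $G$;
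\item $F$ dominates $G$ at every budget;
\item $W_c(F;\D)\ge W_c(G;\D)$ for all $c>0$ and all $\D$;
\item some policy $(N,Y)$ for $F$ generates $G$ and has $\E_iN\le1$ in every state $i$.
\end{enumerate}
\end{proposition}

Blackwell dominance is the special case of (iv) in which $N=1$. Theorem~\ref{thm:ranking} and Proposition~\ref{prop:peak} leave only two possibilities for a pair with a tie: $F$ dominates $G$ at all positive budgets, or at none.

With two states, a renewal inequality decides between them. Fix a pair $(i,j)$, let $\Lambda^E$ be the distribution of $S^E_{ij}(1)$ in state $i$, and let $\mathcal U:=\sum_{t\ge0}(\Lambda^F)^{*t}$. This measure counts the expected visits of the evidence under $F$ to each set.

\begin{proposition}[A renewal criterion]\label{prop:renewal}
Suppose that all KL divergences of $F$ and $G$ are finite and that $(i,j)$ is a tie. If $F$ large-budget dominates $G$, then
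\begin{equation}\label{eq:renewal}
 I_{ji}(F)\ge I_{ji}(G)\qquad\text{and}\qquad\Lambda^G*\mathcal U\le\mathcal U\quad\text{as measures.}
\end{equation}
If $K=2$, the converse holds.
\end{proposition}

Condition \eqref{eq:renewal} implies $\Lambda^G\le\mathcal U$. With finitely many signals, each likelihood ratio of $G$ for the tied pair must therefore be a product of likelihood ratios of $F$. Neither $89/11$ nor $50$ is a power of $3$, which gives the two negative large-budget entries of Table~\ref{tab:example}.

\section{The Matching Budget}\label{sec:matching}

\subsection{The matching theorem}

Define the \emph{matching budget}
\[
 B(n):=\inf\{m>0:V_m(F;\D)\ge V_n(G;\D)\text{ for all }\D\}
\]
and the two rates
\[
 \rho:=\max_{i\ne j:\ I_{ij}(F)<\infty}\frac{I_{ij}(G)}{I_{ij}(F)},
 \qquad
 \gamma:=\sup\{\pi_G(U):U\text{ is a value function with }\pi_F(U)\le1\}.
\]
All three may be infinite, and a maximum over the empty set is zero. KL dominance means $\rho<1$. Since payoffs can be rescaled, peak dominance means $\gamma\le1$.

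\begin{theorem}[Matching budget]\label{thm:matching}
For $n>0$, $F$ dominates $G$ at budget $n$ if and only if $B(n)\le n$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B(n)=\gamma n$ for $0<n\le1$, and $B(n)/n$ is nonincreasing;
\item $B(n+s)\ge B(n)+\rho s$ for all $n\ge0$ and $s>0$;
\item $B(n)/n\to\rho$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
Clearly (i) implies (ii). If $\gamma\le1$, part (a) gives $B(n)\le n$ for all $n>0$. If $\rho<1$, part (c) gives this for large $n$. So (iii) implies (i).

If (iii) fails, then $\gamma>1$ and $\rho\ge1$. For $0<n\le1$, we have $B(n)=\gamma n>n$. For $n\ge1$, parts (a) and (b) give
\begin{equation}\label{eq:deficit}
 B(n)\ge\gamma+\rho(n-1),
\end{equation}
which exceeds $n$. Hence (ii) fails.
\end{proof}

Inequality \eqref{eq:deficit} holds for every pair, and it is informative near ties. If $\rho<1<\gamma$, then $F$ cannot dominate $G$ at any positive budget below $(\gamma-\rho)/(1-\rho)$.

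\subsection{Why the excess never shrinks}

Part (b) is the key step. We outline it here and prove it in Appendix~\ref{app:matching}.

\paragraph{Step 1: Measure payoffs in observations.}
If $\pi_F(U)\le1$, an observation of $F$ adds at most one unit of expected payoff, at any belief. A payoff gain of $g$ then certifies that $F$ needs a budget of at least $g$. Dynamic programming shows that such certificates are exact: $B(n)$ is the supremum of the gains that $G$ achieves with budget $n$ in these problems.

\paragraph{Step 2: Add a side bet.}
Take such a problem and a pair $(i,j)$ that attains $\rho$. Offer an additional bet that pays $x/I_{ij}(F)$ in state $i$ and loses so much in state $j$ that it is worth taking only when $S_{ij}\ge x$. The prize equals the number of observations of $F$ needed, to first order, to collect this evidence. With $G$, the decision maker pursues the bet with a small probability and earns about $\rho s$ from an extra budget of $s$.

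\paragraph{Step 3: Separate the time scales.}
It remains to show that $F$ cannot use the same observations for both tasks. Under a fixed budget, long samples are rare, so observations after a large date $t$ contribute almost nothing to the original problem. As $x\to\infty$, observations before $t$ contribute almost nothing to the bet. In the limit, each observation of $F$ earns at most one unit in total, so $F$ needs a budget of at least $B(n)+\rho s$.

\section{Ties at Small Costs}\label{sec:small}

In this section, experiments are regular.

\subsection{Binding ties}

LL show that small-cost dominance implies
\begin{equation}\label{eq:weak}
 I_{ij}(F)\ge I_{ij}(G)\qquad\text{for all }i\ne j,
\end{equation}
so we assume \eqref{eq:weak}. In a fixed problem, a first-order saving in any state with positive prior probability outweighs all lower-order losses. Ties therefore matter only if they remove the saving in all those states at once.

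\begin{definition}\label{def:binding}
A \emph{tied configuration} is a nonempty set $\Omega\subseteq\Theta$ with positive numbers $(d_i)_{i\in\Omega}$ such that, for all $i,k\in\Omega$, some $j\in\Omega$ satisfies
\[
 I_{ij}(G)\ge d_i\qquad\text{and}\qquad I_{kj}(F)\le d_k.
\]
A tie $(i,j)$ is \emph{binding} if some tied configuration has $i,j\in\Omega$ and $d_i=I_{ij}(F)$. It is \emph{simple} if neither $I_{ik}(F)$ nor $I_{ik}(G)$ equals the tied value for any $k\ne j$.
\end{definition}

Taking $k=i$ shows that each state of a tied configuration has a tie with another of its states. Hence no tie is binding if the directed graph of ties has no cycle. With two states, all ties are simple, and they are binding exactly when both divergences are tied.

To break a binding tie, we use the one-sided testing problem of \citet{Lorden77}. Let
\[
 r^E_{ij}(b):=\inf_T\E_i\bigl[T+e^{\,b-S^E_{ij}(T)}\bigr],
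 \qquad
 \Delta_{ij}:=\limsup_{b\to\infty}\bigl\{r^F_{ij}(b)-r^G_{ij}(b)\bigr\},
\]
where $T$ ranges over stopping times with finite mean in state $i$.

\begin{theorem}[Small-cost dominance with ties]\label{thm:small}
Let $F$ and $G$ be regular and satisfy \eqref{eq:weak}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no tie is binding, then $F$ small-cost dominates $G$.
\item Suppose that all binding ties are simple. Then $F$ small-cost dominates $G$ if $\Delta_{ij}<0$ at every binding tie, and only if $\Delta_{ij}\le0$ at every binding tie.
\end{enumerate}
\end{theorem}

The number $\Delta_{ij}$ has a closed form when the evidence is nonarithmetic, that is, not confined to the multiples of one number. Let $\chi$ have the limiting distribution, in state $i$, of the overshoot of $S^E_{ij}$ over a high threshold, and put
\[
 \kappa_{ij}(E):=\E\chi+\log\E e^{-\chi}\ge0.
\]
By Lemma~\ref{lem:onesided}, a tie at which both experiments are nonarithmetic has $\Delta_{ij}=(\kappa_{ij}(F)-\kappa_{ij}(G))/I_{ij}(F)$.

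Part (a) gives the last small-cost entry of Table~\ref{tab:example}. For the second row, note that a pool whose evidence moves by steps of size $h$ has $r(b)=\min_{k\ge0}\{kh/I+e^{b-kh}\}$, where $I$ is its divergence and $k$ is an integer. This attains the minimum over real $k$ exactly when $b+\log I$ is a nonnegative multiple of $h$. Infinitely many multiples of $\log(89/11)$ stay a fixed distance from all multiples of $\log3$, so $\Delta_{01}>0$.

\subsection{Limits to tie-breaking}

Could further indices settle the pairs with $\Delta_{ij}=0$? Call real-valued functions $\Phi_1,\Phi_2,\ldots$ on regular experiments a \emph{tie-breaking sequence} for an order if, for every $m$,
\[
 F\text{ dominates }G\ \text{ and }\ \Phi_k(F)=\Phi_k(G)\text{ for all }k<m
 \quad\Longrightarrow\quad\Phi_m(F)\ge\Phi_m(G).
\]
No continuity or measurability is required. The sequence is \emph{complete} if $G$ dominates $F$ whenever $F$ dominates $G$ and all indices agree. Any characterization by countably many indices, compared jointly or lexicographically, yields a complete tie-breaking sequence.

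By Theorem~\ref{thm:ranking}, large-budget dominance has a complete sequence: list the KL divergences, and then the peak values for all rational payoff matrices.

\begin{theorem}[No complete list of tie-breakers]\label{thm:noindex}
Let $K=2$. For every tie-breaking sequence for small-cost dominance, there are regular experiments $F$ and $G$ with $\Phi_m(F)=\Phi_m(G)$ for all $m$ such that $F$ small-cost dominates $G$, but $G$ does not small-cost dominate $F$.
\end{theorem}

The proof shows that the renewal function of the evidence can be perturbed by an arbitrary small sequence without changing the KL divergences. Small-cost dominance then ranks these experiments by how fast their perturbations vanish, and no countable list of numbers separates all rates of decay.

\section{Concluding Remarks}\label{sec:conclusion}

Large-budget dominance has exactly two sources. Either $F$ supplies evidence strictly faster wherever its rate is finite, or it reproduces each observation of $G$ at no extra expected cost. This settles the question of ties for that order, for all experiments considered by LL and for those with conclusive signals. Ties also separate uniform from problem-by-problem thresholds, a distinction that is familiar from fixed samples.

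Our account of small-cost dominance is not a full characterization. Theorem~\ref{thm:small} leaves undecided some pairs with $\Delta_{ij}=0$, and it does not cover binding ties that are not simple, where square-root terms enter. Theorem~\ref{thm:noindex} rules out a complete list of indices in general, but its experiments have countably many signals, so such a list may exist for finite signal spaces. We have also not treated divergences that are infinite because of heavy tails alone.

\begin{thebibliography}{99}
\bibitem[Azrieli(2014)]{Azrieli} Azrieli, Y. (2014): ``Comment on `The Law of Large Demand for Information','' \emph{Econometrica}, 82, 415--423.
\bibitem[Blackwell(1953)]{Blackwell} Blackwell, D. (1953): ``Equivalent Comparisons of Experiments,'' \emph{Annals of Mathematical Statistics}, 24, 265--272.
\bibitem[Chernoff(1959)]{Chernoff} Chernoff, H. (1959): ``Sequential Design of Experiments,'' \emph{Annals of Mathematical Statistics}, 30, 755--770.
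\bibitem[Chow et~al.(1971)]{CRS} Chow, Y. S., H. Robbins, and D. Siegmund (1971): \emph{Great Expectations: The Theory of Optimal Stopping}, Houghton Mifflin.
\bibitem[Dragalin et~al.(2000)]{DTV} Dragalin, V. P., A. G. Tartakovsky, and V. V. Veeravalli (2000): ``Multihypothesis Sequential Probability Ratio Tests, Part II,'' \emph{IEEE Transactions on Information Theory}, 46, 1366--1383.
\bibitem[Hardy(1910)]{Hardy} Hardy, G. H. (1910): \emph{Orders of Infinity}, Cambridge University Press.
\bibitem[Keener(1984)]{Keener} Keener, R. (1984): ``Second Order Efficiency in the Sequential Design of Experiments,'' \emph{Annals of Statistics}, 12, 510--532.
\bibitem[Kiefer and Sacks(1963)]{KS} Kiefer, J., and J. Sacks (1963): ``Asymptotically Optimum Sequential Inference and Design,'' \emph{Annals of Mathematical Statistics}, 34, 705--750.
\bibitem[Kim and Obara(2026)]{KimObara} Kim, D., and I. Obara (2026): ``Weighted Garbling,'' arXiv:2410.21694.
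\bibitem[Li and Liu(2026)]{LL} Li, Z., and T. Liu (2026): ``Ranking Experiments under Sequential Sampling,'' arXiv:2608.19897.
\bibitem[Liu and Song(2026)]{LiuSong} Liu, J., and Y. Song (2026): ``Sequential Multiple Testing: A Second-Order Asymptotic Analysis,'' arXiv:2603.04685.
\bibitem[Lorden(1970)]{Lorden70} Lorden, G. (1970): ``On Excess over the Boundary,'' \emph{Annals of Mathematical Statistics}, 41, 520--527.
\bibitem[Lorden(1977)]{Lorden77} Lorden, G. (1977): ``Nearly-Optimal Sequential Tests for Finitely Many Parameter Values,'' \emph{Annals of Statistics}, 5, 1--21.
\bibitem[Morris and Strack(2019)]{MorrisStrack} Morris, S., and P. Strack (2019): ``The Wald Problem and the Relation of Sequential Sampling and Ex-Ante Information Costs,'' working paper.
\bibitem[Moscarini and Smith(2002)]{MS} Moscarini, G., and L. Smith (2002): ``The Law of Large Demand for Information,'' \emph{Econometrica}, 70, 2351--2366.
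\bibitem[Mu et~al.(2021)]{MPST} Mu, X., L. Pomatto, P. Strack, and O. Tamuz (2021): ``From Blackwell Dominance in Large Samples to R\'enyi Divergences and Back Again,'' \emph{Econometrica}, 89, 475--506.
\bibitem[Peng and Cheng(2026)]{PengCheng} Peng, C., and J. Cheng (2026): ``Beyond KL Divergence in Sequential Experiment Design,'' arXiv:2612.34882.
\bibitem[Rost(1971)]{Rost} Rost, H. (1971): ``The Stopping Distributions of a Markov Process,'' \emph{Inventiones Mathematicae}, 14, 1--16.
\bibitem[Siegmund(1985)]{Siegmund} Siegmund, D. (1985): \emph{Sequential Analysis: Tests and Confidence Intervals}, Springer.
\bibitem[Sion(1958)]{Sion} Sion, M. (1958): ``On General Minimax Theorems,'' \emph{Pacific Journal of Mathematics}, 8, 171--176.
\bibitem[Yang and Yang(2026)]{YangYang} Yang, F., and K. H. Yang (2026): ``Stochastic Optimization and Coupling,'' arXiv:2603.11448.
\end{thebibliography}

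\clearpage
\part*{Appendix}
\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Preliminaries}

An event $A$ is \emph{determined at} a stopping time $T$ if $A\subseteq\{T<\infty\}$ and $A$ depends only on the observations up to $T$ and the randomization. On such events, the measures $\Prob_i$ have densities $L_i(T)$ with respect to a common measure. This gives two forms of change of measure. First, $\Prob_j(A)\le\beta\,\Prob_i(A)$ if $L_j(T)\le\beta L_i(T)$ on $A$. Second,
\begin{equation}\label{eq:change}
 \Prob_j(A)\ge\E_i\bigl[e^{-S_{ij}(T)}\one_A\bigr],\qquad\text{with equality if }E_j\ll E_i.
\end{equation}

We use Wald's two identities freely. When $I_{ij}<\infty$, put $M_{ij}(t):=S_{ij}(t)-tI_{ij}$. By Markov's inequality for $\sqrt{L_j/L_i}$, the maximum-likelihood estimate after $t$ observations errs with probability at most $(K-1)\eta^t$, where $\eta:=\max_{i\ne j}\int\sqrt{dE_i\,dE_j}<1$. The passage time $\tau_{ij}(y):=\inf\{t\ge0:S_{ij}(t)\ge y\}$ has finite mean in state $i$. For a regular experiment, the overshoot bound of \citet{Lorden70} gives a constant $C$ with
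\begin{equation}\label{eq:passage}
 \E_i\tau_{ij}(y)\le y^+/I_{ij}+C\qquad\text{for all }y.
\end{equation}

Let $p_t$ be the posterior after $t$ observations. The process $U(p_t)-t\pi_E(U)$ is a supermartingale under $\Prob^\mu$, so every policy satisfies
\begin{equation}\label{eq:drift}
 \sum_i\mu_i\E_iu(a,i)\le\E^\mu U(p_T)\le U(\mu)+\pi_E(U)\,\E^\mu T.
\end{equation}
The first inequality is an equality if $a$ is optimal at $p_T$. We write $\|u\|:=\max|u(a,i)|$.

\begin{lemma}[Strong evidence takes time]\label{lem:late}
Let $S$ be a random walk with integrable increments of mean $I>0$. Fix an integer $t\ge0$ and a number $m$. As $x\to\infty$,
\[
 x\,\Prob\bigl(S(N)\ge x\bigr)\le I\,\E(N-t)^++o(1),
\]
uniformly over stopping times with $\E N\le m$.
\end{lemma}

\begin{proof}
Let $\psi_x(y):=\sqrt{(y^+)^2+x}-\sqrt x$. Its derivative lies in $[0,1]$ and is $x^{-1/2}$-Lipschitz. For an increment $\xi$ and any $y$, therefore,
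\[
 \E\psi_x(y+\xi)-\psi_x(y)\le I+\delta_x,\qquad\delta_x:=\E\min\{|\xi|,\xi^2/\sqrt x\}\to0 .
\]
Sum this bound over the steps from $t+1$ to $N$. The sum converges absolutely in expectation, because $\psi_x$ is $1$-Lipschitz and $\E N<\infty$. Hence
\[
 (x-\sqrt x)\,\Prob\bigl(S(N)\ge x\bigr)\le\E\psi_x(S(N))\le\E\psi_x(S(N\wedge t))+(I+\delta_x)\,\E(N-t)^+ .
\]
The first term on the right is at most $\sum_{k\le t}\E\psi_x(S(k))$. This tends to zero by dominated convergence, since $0\le\psi_x(y)\le y^+$ and $\psi_x\to0$ pointwise. As $\E(N-t)^+\le m$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:matching}}\label{app:matching}

\subsection{A dual formula and part (a)}

\begin{lemma}\label{lem:dual}
Let $\widetilde B(n):=\sup\{V_n(G;\D)-U(\mu):\pi_F(U)\le1\}$, where the supremum is over decision problems. For $m>0$, we have $V_m(F;\D)\ge V_n(G;\D)$ for all $\D$ if and only if $\widetilde B(n)\le m$. In particular, $B=\widetilde B$.
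\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:drift}. For sufficiency, suppose $\widetilde B(n)\le m$. Fix $\D=(\mu,\A,u)$ and $c>0$, and put $W(p):=W_c(F;(p,\A,u))$.

Let $W^t$ be the corresponding value when $T\le t$. It is convex and continuous, as a supremum of linear functions with bounded coefficients. Backward induction gives $W^{t+1}=\max\{U,P_FW^t-c\}$. A policy that does at least as well as stopping at once has $\E^pT\le2\|u\|/c$. Truncating it at $t$ loses at most $4\|u\|^2/(ct)$, so $W^t\to W$ uniformly. Thus $W$ is convex and continuous, $W\ge U$, and $\pi_F(W)\le c$.

Given $\eps>0$, choose a maximum $U'$ of finitely many linear functions with $\sup|U'-W|\le\eps$. It is the value function of a problem $\D'$ with prior $\mu$, and $\pi_F(U')\le c+2\eps$. Since $U\le U'+\eps$, the hypothesis applied to the rescaled problem gives
\[
 V_n(G;\D)\le V_n(G;\D')+\eps\le U'(\mu)+(c+2\eps)m+\eps .
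\]
Letting $\eps\downarrow0$ yields $V_n(G;\D)\le W_c(F;\D)+cm$.

Let $c_0\ge0$ be a supergradient of $t\mapsto V_t(F;\D)$ at $m$. For $c>c_0$, \eqref{eq:duality} gives $W_c(F;\D)+cm\le V_m(F;\D)+(c-c_0)m$. Now let $c\downarrow c_0$.
\end{proof}

Taking $m=n$ proves the first assertion of Theorem~\ref{thm:matching}. By \eqref{eq:drift}, $\widetilde B(n)\le\gamma n$ for $n>0$. If $n\le1$, taking one observation of $G$ with probability $n$ gains $n(P_GU(\mu)-U(\mu))$, so equality holds. Finally, $V_n(G;\D)-U(\mu)$ is concave in $n$ and vanishes at zero. Its ratio to $n$ is nonincreasing, and so is the supremum of these ratios. This proves part (a).

\subsection{The side bet and part (b)}

Since $B$ is nondecreasing, we may assume $\rho>0$ and $B(n+s)<\infty$. Fix $m>B(n+s)$, a pair $i\ne j$ with $I:=I_{ij}(F)<\infty$, and numbers $0<d<d'<I_{ij}(G)$ and $0<s'<s$. Let $\D=(\mu,\A,u)$ have $\pi_F(U)\le1$. Let $(T,a)$ be a policy for $G$ with $\E^\mu T\le n$ and expected payoff $U(\mu)+g$. By Lemma~\ref{lem:dual}, it is enough to prove
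\begin{equation}\label{eq:goal}
 m\ge g+s'd/I .
\end{equation}
The gain and the expected sample size of this policy are continuous in the prior. It therefore suffices to prove \eqref{eq:goal} when $\mu$ has full support and $\E^\mu T<n+s-s'$.

Let $M$ be a large integer and $x:=dM$. In the problem $\D_x$, the decision maker chooses an action in $\A$ and also decides whether to bet. The bet adds $x/I$ to her payoff in state $i$, subtracts $(\mu_i/\mu_j)\,xe^x/I$ in state $j$, and has no effect in other states. Betting on an event $A$ adds, in expectation,
\begin{equation}\label{eq:bet}
 \frac{\mu_ix}{I}\bigl\{\Prob_i(A)-e^x\Prob_j(A)\bigr\}.
\end{equation}

\emph{The value of $G$.} Run $(T,a)$. Then, with probability $\alpha_M:=s'/(\mu_iM)$, take $\lceil\sqrt M\rceil$ fresh observations. If their maximum-likelihood estimate is $i$, take $M$ more, and bet if the likelihoods of these last $M$ observations satisfy $L_i\ge e^{d'M}L_j$. In all other cases, do not bet.

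The extra expected sample size is $\alpha_M(\lceil\sqrt M\rceil+M(\mu_i+o(1)))$, which tends to $s'$. The policy is thus feasible with budget $n+s$ for large $M$. The law of large numbers gives $\Prob_i(A)=\alpha_M(1-o(1))$, and change of measure gives $\Prob_j(A)\le\alpha_Me^{-d'M}$. So \eqref{eq:bet} tends to $s'd/I$, and
\begin{equation}\label{eq:Gvalue}
 \liminf_{M\to\infty}V_{n+s}(G;\D_x)\ge U(\mu)+g+s'd/I .
\end{equation}

\emph{The value of $F$.} Fix an integer $t\ge1$. Consider any policy for $F$ in $\D_x$ with stopping time $N$ and $\E^\mu N\le m$. By \eqref{eq:drift}, its expected payoff from the action in $\A$ is at most
\[
 \E^\mu U(p_N)\le\E^\mu U(p_{N\wedge t})+2\|u\|\,\Prob^\mu(N>t)\le U(\mu)+\E^\mu(N\wedge t)+2\|u\|m/t .
\]
By change of measure, $\Prob_i(A\cap\{S_{ij}(N)<x\})\le e^x\Prob_j(A)$. Since $\E_iN\le m/\mu_i$, Lemma~\ref{lem:late} bounds \eqref{eq:bet} by
\[
 \frac{\mu_ix}{I}\,\Prob_i\bigl(S_{ij}(N)\ge x\bigr)\le\mu_i\E_i(N-t)^++o(1)\le\E^\mu(N-t)^++o(1),
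\]
uniformly over these policies. Add the two bounds and use $N\wedge t+(N-t)^+=N$. Letting $M\to\infty$ and then $t\to\infty$ gives
\begin{equation}\label{eq:Fvalue}
 \limsup_{M\to\infty}V_m(F;\D_x)\le U(\mu)+m .
\end{equation}
Because $m>B(n+s)$, we have $V_m(F;\D_x)\ge V_{n+s}(G;\D_x)$. Inequalities \eqref{eq:Gvalue} and \eqref{eq:Fvalue} now give \eqref{eq:goal}.

\subsection{Part (c)}

Part (b) gives $B(n)\ge\rho n$, so assume $\rho<\infty$. For regular experiments, the matching upper bound follows from Theorem~2 of LL. To cover Assumption~\ref{ass}, we follow their scheme of proposing, verifying, and restarting, but verify at a fixed date.

Fix $\eps\in(0,1/6)$. Constants $C_\eps$ depend only on $F$, $G$, and $\eps$. Take a policy for $G$ with stopping time $T$ and finitely many actions, and let $h_i(a)$ be the probability of action $a$ in state $i$. Put $\Theta_i:=\{j\ne i:I_{ij}(F)<\infty\}$. Since $\rho<\infty$, we have $I_{ij}(G)<\infty$ for $j\in\Theta_i$. When $h_i(a)>0$, let
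\[
 \beta_i(a):=\max_{j\in\Theta_i}\frac{[\log(h_i(a)/h_j(a))]^+}{I_{ij}(F)} .
\]

\emph{The average requirement.} For $j\in\Theta_i$, \eqref{eq:change} and Jensen's inequality give
\[
 \log\bigl(h_i(a)/h_j(a)\bigr)\le\E_i\bigl[S^G_{ij}(T)\mid a\bigr]\le\E_i\bigl[I_{ij}(G)T+|M^G_{ij}(T)|\bigm| a\bigr].
\]
Split each increment of $M^G_{ij}$ into a bounded centered part and a centered part with mean absolute value at most $\delta$. Wald's identities give $\E_i|M^G_{ij}(T)|\le\delta\,\E_iT+C_\delta\sqrt{\E_iT}$. Choosing $\delta$ small yields
\begin{equation}\label{eq:requirement}
 \sum_ah_i(a)\beta_i(a)\le(\rho+\eps)\E_iT+C_\eps .
\end{equation}

\emph{One attempt.} Let $\lambda:=\log(K/\eps)$. For a candidate $(k,a)$ with $h_k(a)>0$, sample $F$ up to the date $t_k(a):=\lceil(1+\eps)\beta_k(a)\rceil+t_0$, with $t_0$ chosen below. Abandon the attempt as soon as $L_j\ge e^\lambda L_k$ for some $j\ne k$. If it survives to $t_k(a)$, release $a$ when
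\begin{equation}\label{eq:release}
 h_k(a)L_j\le e^{-\lambda}h_j(a)L_k\qquad\text{for all }j\ne k,
\end{equation}
and abandon it otherwise. Let $q_i(k,a)$ be the probability of release in state $i$. By change of measure, $h_k(a)q_i(k,a)\le e^{-\lambda}h_i(a)$ for $i\ne k$.

In state $k$, the maximal inequality for the supermartingales $L_j/L_k$ bounds the probability of early abandonment by $\eps$. For $j\in\Theta_k$, the inequality in \eqref{eq:release} holds at $t=t_k(a)$ if $S_{kj}(t)\ge tI_{kj}(F)/(1+\eps)+\lambda$. For the other $j\ne k$, it holds if $L_j(t)=0$. Both events have probability tending to one as $t\to\infty$, by the law of large numbers and Assumption~\ref{ass}. So some $t_0$, depending only on $F$ and $\eps$, ensures $q_k(k,a)\ge1-2\eps$. In a state $i\ne k$, the attempt ends by $\tau_{ik}(\lambda)$, so its expected length is at most $C_\eps$.

\emph{Calibration.} Fix $a$. On the states with $h_i(a)>0$, the matrix with entries $h_k(a)q_i(k,a)/h_i(a)$ is within $3\eps$ of the identity in the maximum row-sum norm. The Neumann series gives weights with $|w_k(a)-1|\le6\eps<1$ and
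\[
 \sum_kw_k(a)h_k(a)q_i(k,a)=h_i(a).
\]
This identity also holds when $h_i(a)=0$, because then each $q_i(k,a)$ is zero.

Draw $(k,a)$ with probability $\zeta w_k(a)h_k(a)$, where $\zeta$ normalizes the total to one. An attempt then releases $a$ with probability $\zeta h_i(a)$ in state $i$. Repeat with fresh observations until an action is released. The result has distribution $h_i$, and the expected number of attempts is $1/\zeta$. By Wald's identity and \eqref{eq:requirement}, the total sample size satisfies
\[
 \E_iN\le(1+6\eps)\sum_ah_i(a)t_i(a)+C_\eps\le(1+6\eps)(1+\eps)(\rho+\eps)\,\E_iT+C_\eps ,
\]
after enlarging $C_\eps$. Averaging under any prior gives $B(n)\le(1+6\eps)(1+\eps)(\rho+\eps)n+C_\eps$. As $\eps$ is arbitrary, part (c) follows.\hfill$\square$

\section{Proofs of Propositions~\ref{prop:peak} and~\ref{prop:renewal}}

\begin{proof}[Proof of Proposition~\ref{prop:peak}]
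Theorem~\ref{thm:matching}(a) shows that (i) implies (ii), and \eqref{eq:duality} shows that (ii) implies (iii). Under (iv), inequality \eqref{eq:drift} gives $P_GU(\mu)\le U(\mu)+\pi_F(U)$ for all $\mu$ and $U$, which is (i). It remains to show that (iii) implies (iv).

Let $\nu$ be the uniform prior and $\bar F:=\sum_i\nu_iF_i$. Identify a stopping time $N$ for $F$ with the functions $\phi_t:=\Prob(N=t\mid\text{observations})\in L^\infty(\bar F^{\otimes t})$. These are nonnegative and satisfy $\sum_{k\le t}\phi_k\le1$, and any such functions define a stopping time. They form a compact convex set in the product of the weak$^*$ topologies. The map $N\mapsto\E_iN=\sum_t\Prob_i(N>t)$ is lower semicontinuous, so $\mathcal T:=\{N:\E_iN\le1\text{ for all }i\}$ is compact and convex.

For a continuous convex function $f$ on beliefs, let
\[
 J(N,f):=\E^\nu f(p_N)-P_Gf(\nu).
\]
This is linear and continuous in $f$. It is affine and continuous in $N\in\mathcal T$, because $\Prob^\nu(N>t)\le1/t$ on $\mathcal T$.

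We claim that $\max_{N\in\mathcal T}J(N,f)\ge0$ for every such $f$. By uniform approximation, we may take $f$ to be the value function $U$ of some payoffs $u$. Stopping at once satisfies the constraints of $\mathcal T$ strictly. Hence there are Lagrange multipliers $\lambda_i\ge0$ with
\[
 \max_{N\in\mathcal T}\E^\nu U(p_N)=\sup_{(N,a)}\sum_i\bigl\{\nu_i\E_iu(a,i)-\lambda_i(\E_iN-1)\bigr\},
\]
where the supremum is over all policies for $F$. For $\eps>0$, write $\lambda_i+\eps=c\mu_i$ with $c>0$ and $\mu$ a prior. Let $\D$ have prior $\mu$ and payoffs $\nu_iu(a,i)/\mu_i$. The supremum is at least
\[
 W_c(F;\D)+c-K\eps\ge W_c(G;\D)+c-K\eps\ge P_GU(\nu)-K\eps,
\]
where the last step takes exactly one observation of $G$. This proves the claim.

By the minimax theorem \citep{Sion}, a single $N\in\mathcal T$ has $J(N,f)\ge0$ for all continuous convex $f$. By Blackwell's theorem, $G$ is a garbling of the sample stopped at $N$. This is (iv).
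\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renewal}]
Finite divergences imply mutual absolute continuity. Write $S:=S^F_{ij}$. Its drift in state $i$ is positive, so $\mathcal U$ is finite on bounded sets.

\emph{Necessity.} Theorem~\ref{thm:matching} gives $\rho\le1$, and hence the first inequality. Theorem~\ref{thm:ranking} and Proposition~\ref{prop:peak} give a policy $(N,Y)$ that generates $G$ with $\E_iN\le1$. Let $\xi:=S(N)-\log(dG_i/dG_j)(Y)$. Wald's identity and the tie give $\E_i\xi\le0$, while
\[
 \E_ie^{-\xi}=\E_j\bigl[(dG_i/dG_j)(Y)\bigr]=1.
\]
By strict convexity, $\xi=0$ almost surely. So $S(N)$ has distribution $\Lambda^G$ in state $i$. The expected visits of $S$ from time $N$ on are counted by $\Lambda^G*\mathcal U$, which is therefore at most $\mathcal U$.

\emph{Sufficiency.} We first embed $\Lambda^G$ in the walk $S$. This is a case of the theorem of \citet{Rost}, and we include the short argument. Put $\omega:=\mathcal U-\Lambda^G*\mathcal U\ge0$ and $\bar\omega:=\omega+\Lambda^G$. From $\mathcal U=\delta_0+\mathcal U*\Lambda^F$ we get
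\[
 \bar\omega=\delta_0+\omega*\Lambda^F\le\mathcal U.
\]
Let $N$ be the rule that, at evidence $y$, continues with probability $\phi(y):=(d\omega/d\bar\omega)(y)$. For a measure $m$, put $Qm:=(\phi m)*\Lambda^F$. Then $\bar\omega=\delta_0+Q\bar\omega$, and $Q^t\bar\omega\le\mathcal U*(\Lambda^F)^{*t}\to0$ on bounded sets. Iterating gives
\[
 \bar\omega=\sum_{t\ge0}Q^t\delta_0=\sum_{t\ge0}\Prob_i\bigl(N\ge t,\ S(t)\in\cdot\,\bigr).
\]
Thus $\Prob_i(N<\infty,\ S(N)\in\cdot\,)=(1-\phi)\bar\omega=\Lambda^G$.

By \eqref{eq:change}, the corresponding measure in state $j$ is $e^{-y}\Lambda^G(dy)$, the distribution of $S^G_{ij}(1)$ in that state. So $N$ is finite almost surely in both states. With two states the likelihood ratio is a sufficient statistic, and hence $G$ is a garbling of $S(N)$.

Finally, in either state, apply the rule repeatedly along one sequence of observations, and let $N_k$ be the time at which the $k$th run ends. The strong law gives $S(N_k)/k\to\E S(N)$ and $S(N_k)/N_k\to\E S(1)\ne0$. Hence $\E N=\lim N_k/k=\E S(N)/\E S(1)$. This equals $1$ in state $i$ and $I_{ji}(G)/I_{ji}(F)\le1$ in state $j$. Proposition~\ref{prop:peak} completes the proof.
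\end{proof}

\section{Proofs for Section~\ref{sec:small}}

\subsection{The loss at small costs}

The two lemmas in this subsection are versions of results of \citet{KS} and \citet{Lorden77}. We prove them in the form that we need. The experiment $E$ is regular.

\begin{lemma}[One-sided tests]\label{lem:onesided}
Write $r:=r^E_{ij}$ and $I:=I_{ij}(E)$. There is a number $y_0$ such that $\tau_{ij}(b+y_0)$ attains $r(b)$ for every $b$. The difference $r(b)-b/I$ is bounded on $b\ge0$. In the nonarithmetic case, it converges to $(1+\log I+\kappa_{ij}(E))/I$.
\end{lemma}

\begin{proof}
Wald's identity and Jensen's inequality give $r(b)\ge\inf_t\{t+e^{b-It}\}\ge(b+1+\log I)/I$. By \eqref{eq:passage}, $r(b)\le b^++/I+C+1$, where $b^+$ is the positive part of $b$.

As a function of $v=e^b$, the value $r$ is concave, equals $v$ for $v\le1$, and is less than $v$ for large $v$. So stopping at once is optimal exactly on an interval $(0,v^*]$. The loss $t+ve^{-S_{ij}(t)}$ is nonnegative and tends to infinity. It is therefore optimal to stop when $ve^{-S_{ij}(t)}$ first enters this interval \citep{CRS}. Take $y_0:=-\log v^*$.

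In the nonarithmetic case, the overshoot converges in distribution to $\chi$, and its mean converges to $\E\chi$ \citep[Chapter~VIII]{Siegmund}. For fixed $y$, the loss of $\tau_{ij}(b+y)$ minus $b/I$ thus tends to $(y+\E\chi)/I+e^{-y}\E e^{-\chi}$. Since $y_0$ is optimal for every $b$, it minimizes this limit. The minimum is the stated value.
\end{proof}

For a problem $\D$, let $\Omega$ be the support of $\mu$. Let $\ell(a,j):=\max_{a'}u(a',j)-u(a,j)$ and $J_a:=\{j\in\Omega:\ell(a,j)>0\}$. If some $J_a$ is empty, information has no value and all experiments yield the same $W_c$. Otherwise we call $\D$ \emph{nontrivial} and define
\[
 d_i(E):=\max_{a}\min_{j\in J_a}I_{ij}(E)>0\qquad(i\in\Omega).
\]
Let $R_c(E)$ be the infimum over policies of the total loss $\sum_i\mu_i\E_i[\ell(a,i)+cT]$. This is the full-information value minus $W_c(E;\D)$. Put $\varphi:=\log(1/c)$.

\begin{lemma}[Expansion of the loss]\label{lem:expansion}
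Let $\D$ be nontrivial, and let $c\downarrow0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_c(E)/(c\varphi)\to\sum_{i\in\Omega}\mu_i/d_i(E)$.
\item Suppose that, for each $i\in\Omega$, exactly one $j(i)\in\Omega$ has $I_{ij(i)}(E)=d_i(E)$. Let $\ell_i$ be the minimum of $\ell(a,j(i))$ over the actions that attain $d_i(E)$, and put $b_i:=\varphi+\log(\mu_{j(i)}\ell_i/\mu_i)$. Then
\[
 R_c(E)/c=\sum_{i\in\Omega}\mu_i\,r^E_{ij(i)}(b_i)+o(1).
\]
If $|\Omega|=2$, the error is $O(\varphi\sqrt c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All states below belong to $\Omega$. Fix a small $\eps>0$. Let $\bar t:=\lceil C_0\varphi\rceil$, where $C_0>2/\min_id_i$ is so large that the maximum-likelihood estimate at $\bar t$ errs with probability $O(c^2)$. Any policy can be capped at $\bar t$, acting on that estimate, at an extra loss of $O(c^2)$. In particular, $R_c=O(c\varphi)$.

Let $\Gamma_i$ be the event that $|M_{ij}(t)|\le\eps\varphi$ for all $j$ and all $t\le\bar t$. Doob's inequality gives
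\[
 \Prob_i(\Gamma_i^c)\le(\eps\varphi)^{-2}\sum_j\E_i\bigl[M_{ij}(\bar t)^2\one_{\Gamma_i^c}\bigr].
\]
This is $O(1/\varphi)$. Since the variables $M_{ij}(t)^2/t$ are uniformly integrable, it is in fact $o(1/\varphi)$.

Define
\[
 Z_i(t,a):=\frac1{c\mu_i}\sum_j\mu_j\ell(a,j)e^{-S_{ij}(t)} .
\]
If $a$ is chosen at $T$ and $A$ is determined at $T$, then \eqref{eq:change} gives
\begin{equation}\label{eq:Z}
 c\mu_i\,\E_i[Z_i(T,a)\one_A]=\sum_j\mu_j\E_j[\ell(a,j)\one_A].
\end{equation}

\emph{Lower bounds.} Take a policy $(T,a)$ with $T\le\bar t$ and total loss $R_c+O(c^2)$. By \eqref{eq:Z}, $\E_iZ_i(T,a)=O(\varphi)$. Hence the event
\[
 A_i:=\bigl\{Z_i(T,a)\le\varphi^3\text{ and }|M_{ij}(T)|\le\eps\varphi\text{ for all }j\bigr\}
\]
has $\Prob_i(A_i^c)=o(1/\varphi)$. On $A_i$, for small $c$, every $j\in J_a$ has $S_{ij}(T)\ge(1-\eps)\varphi$. Therefore
\begin{equation}\label{eq:long}
 Td_i\ge T\min_{j\in J_a}I_{ij}\ge(1-2\eps)\varphi\qquad\text{on }A_i .
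\end{equation}
As $\eps$ is arbitrary, this gives the lower bound in (a). For small $\eps$, it also gives $S_{ik}(T)>0$ on $A_i$ for all $k\ne i$, so the events $A_i$ are disjoint.

For (b), write $j=j(i)$. If $a$ attains $d_i$, then $Z_i(T,a)\ge e^{b_i-S_{ij}(T)}$. If it does not, then $\min_{k\in J_a}I_{ik}<d_i$. For small $\eps$, \eqref{eq:long} then gives $S_{ij}(T)\ge(1+\eps)\varphi$ on $A_i$. In both cases,
\begin{equation}\label{eq:pointwise}
 e^{b_i-S_{ij}(T)}\le Z_i(T,a)+O(c^\eps)\qquad\text{on }A_i .
\end{equation}
Consider the one-sided test that stops at $T$ on $A_i$ and otherwise stops at the first $t\ge T$ with $S_{ij}(t)\ge b_i$. By \eqref{eq:passage} and \eqref{eq:pointwise},
\begin{equation}\label{eq:extend}
 r_{ij}(b_i)\le\E_iT+\E_i[Z_i(T,a)\one_{A_i}]+O(c^\eps)+C\,\E_i\bigl[(\varphi+|M_{ij}(T)|)\one_{A_i^c}\bigr].
\end{equation}
Since $\E_iM_{ij}(T)^2=O(\varphi)$, the Cauchy--Schwarz inequality shows that the last term is $o(1)$. Multiply by $\mu_i$ and sum over $i$. Identity \eqref{eq:Z} and disjointness give the lower bound in (b).

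If $|\Omega|=2$, use instead the disjoint events $A_i:=\{\ell(a,i)=0\}$, which have $\Prob_i(A_i^c)=O(c\varphi)$. Then \eqref{eq:pointwise} and \eqref{eq:extend} hold without the term $O(c^\eps)$, and the last term of \eqref{eq:extend} is $O(\varphi\sqrt c)$.

\emph{Upper bounds.} For each $i$, take an action $a_i$ that attains $d_i$, a stopping time $T_i$, and an event $B_i\subseteq\{T_i\le\bar t\}$ determined at $T_i$. Stop at the first $T_i$ for which $B_i$ occurs, and choose $a_i$. If there is none, act on the maximum-likelihood estimate at $\bar t$. By \eqref{eq:Z},
\begin{equation}\label{eq:upper}
 \frac{R_c}c\le\sum_i\mu_i\Bigl\{\E_iT_i+\E_i[Z_i(T_i,a_i)\one_{B_i}]+\bar t\,\Prob_i\bigl(\{T_i\le\bar t\}\setminus B_i\bigr)\Bigr\}+O(c).
\end{equation}

For (a), let $T_i:=\lceil(1+2\eps)\varphi/d_i\rceil$, and let $B_i$ require $S_{ik}(T_i)\ge(1+\eps)\varphi$ for all $k\in J_{a_i}$. Then $\Gamma_i\subseteq B_i$, and the term in braces is $T_i+o(1)$.

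For (b), choose $a_i$ with $\ell(a_i,j(i))=\ell_i$, and let $T_i$ be the optimal passage time of Lemma~\ref{lem:onesided} for $r_{ij(i)}(b_i)$. Let $B_i$ require $T_i\le\bar t$ and $S_{ik}(T_i)\ge(1+\eps)\varphi$ for all $k\in J_{a_i}\setminus\{j(i)\}$. These states have $I_{ik}>d_i$. On $\Gamma_i\cap\{T_i\le\bar t\}$ we have $d_iT_i\ge(1-2\eps)\varphi$, so $B_i$ occurs if $\eps$ is small. The term in braces is therefore at most $r_{ij(i)}(b_i)+O(c^\eps)+o(1)$. If $|\Omega|=2$, there are no such states $k$, and it is at most $r_{ij(i)}(b_i)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $\D$ be nontrivial. By \eqref{eq:weak}, $d_i(F)\ge d_i(G)$ for all $i\in\Omega$. If one of these inequalities is strict, Lemma~\ref{lem:expansion}(a) gives $R_c(F)<R_c(G)$ for small $c$.

Otherwise, let $d_i$ be the common values. Given $i,k\in\Omega$, take an action $a$ that attains $d_i(G)$. Every $j\in J_a$ has $I_{ij}(G)\ge d_i$, and some $j\in J_a$ has $I_{kj}(F)\le d_k$. So $(\Omega,d)$ is a tied configuration, and each $i\in\Omega$ has a binding tie $(i,j(i))$ with $j(i)\in\Omega$ and value $d_i$. This proves (a).

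Under the hypothesis of (b), these ties are simple. Lemma~\ref{lem:expansion}(b) then applies to both experiments, with the same $j(i)$. An action that attains $d_i(G)$ also attains $d_i(F)$, so $\ell_i$ and $b_i$ are weakly smaller for $F$. Since $r^F_{ij}$ is nondecreasing,
\[
 \limsup_{c\downarrow0}\frac{R_c(F)-R_c(G)}c\le\sum_{i\in\Omega}\mu_i\Delta_{ij(i)} .
\]
This proves sufficiency.

For necessity, suppose that $\Delta_{ij}>0$ at a binding tie of a configuration $(\Omega,d)$. Take a prior with support $\Omega$ and actions $(a_k)_{k\in\Omega}$. Let $a_k$ pay $-1$ in the states $l\in\Omega$ with $I_{kl}(G)\ge d_k$, and $0$ elsewhere. Action $a_k$ pays $0$ in state $k$, so losses are the negatives of payoffs. By Definition~\ref{def:binding}, the problem is nontrivial and $d_k(F)\le d_k\le d_k(G)$. By \eqref{eq:weak}, equality holds.

Lemma~\ref{lem:expansion}(b) applies with $j(i)=j$ and with $\ell_k=1$ for both experiments. By Lemma~\ref{lem:onesided}, $|r^F_{kj(k)}-r^G_{kj(k)}|\le C$ on $[0,\infty)$, where $C$ does not depend on the prior. Hence
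\[
 \limsup_{c\downarrow0}\frac{R_c(F)-R_c(G)}c\ge\mu_i\Delta_{ij}-(1-\mu_i)C .
\]
This is positive for $\mu_i$ near one, so small-cost dominance fails.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:noindex}}

Let $\mathcal S$ be the set of sequences $\sigma=(\sigma_n)_{n\ge1}$ with $1/n\le\sigma_n\le1$ and $\sigma_n\to0$. Write $\sigma\prec\sigma'$ if $\sigma_n/\sigma'_n\to0$.

\begin{lemma}\label{lem:family}
There are regular two-state experiments $(E^\sigma)_{\sigma\in\mathcal S}$ such that, whenever $\sigma\prec\sigma'$, every nontrivial problem has $R_c(E^\sigma)<R_c(E^{\sigma'})$ for all small $c$.
\end{lemma}

\begin{proof}
\emph{The experiments.} A series $\Psi(z)=\sum_{n\ge-1}q_nz^n$ with positive coefficients and $\Psi(1)=\Psi(1/2)=1$ defines an experiment: signal $n$ has probability $q_n$ in state $0$ and $2^{-n}q_n$ in state $1$. If $\Sigma_t$ is the sum of the first $t$ signals, then $S_{01}(t)=\Sigma_t\log2$. The divergences are $I_{01}=\Psi'(1)\log2$ and $I_{10}=-\frac12\Psi'(1/2)\log2$.

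As a base, take $q_n:=n^{-5}/4$ for $n\ge1$ and $q_{-1}:=\sum_{n\ge1}q_n(1-2^{-n})$, and give the remaining positive mass to $q_0$. For $\sigma\in\mathcal S$, put $w_n:=\eps\sigma_nn^{-5}$ for $n\ge1$ and $w_n:=0$ for $n\le0$. With $w(z):=\sum_nw_nz^n$, define
\[
 Q:=(1-\Psi)(1-z)w,\qquad\Psi_\sigma:=\Psi+\frac{(1-\Psi)Q}{1+Q}.
\]
On power series, the norm $\|f\|:=\sup_{n\ge0}(n+1)^5|f_n|$ satisfies $\|fg\|\le C\|f\|\|g\|$. The power series $z(1-\Psi)$ has finite norm, and $\|w/z\|\le\eps$. Thus $\|Q\|=O(\eps)$, and expanding $1/(1+Q)$ gives $\|z(\Psi_\sigma-\Psi)\|=O(\eps)$, uniformly in $\sigma$.

Fix $\eps$ so small that all coefficients of each $\Psi_\sigma$, for $n\ge-1$, are positive. They are $O(n^{-5})$. The difference $\Psi_\sigma-\Psi$ contains the factor $(1-\Psi)^2$, so the two series have the same values and derivatives at $1/2$ and $1$. Hence $\Psi_\sigma$ defines a regular experiment $E^\sigma$ whose KL divergences do not depend on $\sigma$.

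\emph{The renewal function.} For $E^\sigma$, let $g_\sigma(n):=\sum_{t\ge0}\Prob_0(\Sigma_t\le n)$, and define $g$ in the same way for the base experiment. By strict convexity, $\Psi$ and $\Psi_\sigma$ are less than one on $(1/2,1)$. On this interval,
\[
 \sum_{n\in\mathbb Z}g_\sigma(n)z^n=\frac1{(1-z)(1-\Psi_\sigma(z))}=\frac1{(1-z)(1-\Psi(z))}+w(z).
\]
Comparing coefficients gives $g_\sigma(n)=g(n)+w_n$.

\emph{The one-sided tests.} The walk $\Sigma$ moves down only by unit steps. By Lemma~\ref{lem:onesided} and Wald's identity, $r_{10}(b)$ is the minimum over integers $k\ge0$ of $k\log2/I_{10}+2^{-k}e^b$. This does not depend on $\sigma$.

By change of measure, the walk hits a level $n\le0$ with probability $2^n$ in state $0$. So $g_\sigma(n)=2^ng(0)$ for $n\le0$. For $k\ge0$, let $T_k:=\inf\{t:\Sigma_t\ge k\}$ and
\[
 \alpha_k:=\E_0\bigl[2^{-\Sigma_{T_k}}\bigr]=\Prob_1(T_k<\infty).
\]
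Splitting the visits of the walk at $T_k$ gives
\[
 g_\sigma(n)=\E_0T_k+2^ng(0)\,\alpha_k\qquad\text{for }n\in\{k-1,k\}.
\]
By Lemma~\ref{lem:onesided}, $r_{01}(b)=\min_k\{\E_0T_k+e^b\alpha_k\}$. As a function of $e^b$, the $k$th term is the line through the points $(2^ng(0),g_\sigma(n))$ for $n=k-1$ and $n=k$. The slopes $\alpha_k$ are nonincreasing. Hence, for $e^b\ge g(0)$, $r_{01}$ is the piecewise linear interpolation of these points.

If $\sigma\prec\sigma'$, then $g_{\sigma'}(n)-g_\sigma(n)\ge\eps n^{-6}/2$ for large $n$. So, for some $\delta>0$ and all large $b$,
\[
 r^{E^{\sigma'}}_{01}(b)-r^{E^\sigma}_{01}(b)\ge\delta b^{-6}.
\]
With two states, the numbers $b_i$ in Lemma~\ref{lem:expansion}(b) do not depend on the experiment. That lemma gives
\[
 \frac{R_c(E^{\sigma'})-R_c(E^\sigma)}c\ge\mu_0\delta b_0^{-6}-O(\varphi\sqrt c),
\]
which is positive for small $c$, because $b_0=\varphi+O(1)$.
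\end{proof}

We finish with the diagonal argument of du Bois-Reymond \citep[see][]{Hardy}. Every countable family $\sigma^1,\sigma^2,\ldots$ in $\mathcal S$ has a strict upper bound in $\mathcal S$, namely
\[
 \sigma_n:=\Bigl(\sum_{k\ge1}2^{-k}\sigma^k_n\Bigr)^{1/2}.
\]
Indeed, $\sigma_n\to0$ by dominated convergence, and $\sigma^k_n/\sigma_n\le2^k\sigma_n$.

Let $(\Phi_m)$ be a tie-breaking sequence. We construct $\sigma^0\prec\sigma^1\prec\cdots$ such that $\Phi_1(E^\sigma),\ldots,\Phi_m(E^\sigma)$ are constant on the nonempty set $\mathcal S_m:=\{\sigma\in\mathcal S:\sigma^m\prec\sigma\}$. Choose $\sigma^0$ arbitrarily. Given $\sigma^{m-1}$, Lemma~\ref{lem:family} and the tie-breaking property show that $\Phi_m(E^\sigma)$ is nonincreasing along $\prec$ on $\mathcal S_{m-1}$. Take countably many elements of $\mathcal S_{m-1}$ along which it approaches its infimum on that set, and let $\sigma^m$ be a strict upper bound for them. Then $\mathcal S_m\subseteq\mathcal S_{m-1}$, and $\Phi_m(E^\sigma)$ equals this infimum throughout $\mathcal S_m$.

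Finally, choose $\sigma$ strictly above every $\sigma^m$, and choose $\sigma'$ with $\sigma\prec\sigma'$. The experiments $F:=E^\sigma$ and $G:=E^{\sigma'}$ agree in every index. By Lemma~\ref{lem:family}, $F$ small-cost dominates $G$, and $G$ does not small-cost dominate $F$.\hfill$\square$

\end{document}
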